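\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
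\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\us}{\mathbf{s}}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Local cohomology of Cartwright-Sturmfels ideals]{Connectedness and local cohomology of Cartwright-Sturmfels ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all the initial ideals of a polynomial ideal are squarefree if and only if the geometric generic fibers of all its coordinate projections are reduced and connected. This characterizes Cartwright-Sturmfels ideals geometrically, and it comes from an extension of Brion's theorem on multiplicity-free varieties to reducible subschemes of flag varieties. We then resolve the quotient by any such ideal by direct sums of normal Cohen-Macaulay domains. It follows that the Hochster type formula found by \`Alvarez Montaner for binomial edge ideals holds for every Cartwright-Sturmfels ideal. We deduce formulas for the depth, the regularity and, in positive characteristic, the Lyubeznik numbers.
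\end{abstract}

\maketitle

\section{Introduction}

Cartwright-Sturmfels ideals are the multigraded ideals of a polynomial ring $A=\K[x_1,\dots,x_n]$ that have a radical multigraded generic initial ideal. Conca, De Negri and Gorla singled them out in \cite{CDG2}, after the study of the Hilbert scheme of the diagonal in \cite{CS}. The class contains all squarefree monomial ideals, the ideals of maximal minors of row or column graded matrices of linear forms \cite{CDG2}, the multiview ideals of computer vision \cite{AST}, the ideals of closures of linear spaces in products of lines \cite{AB,CDG4} and all binomial edge ideals \cite{CDG4}. A survey is given in \cite{CDG5}, and \cite{Tani} is a recent contribution.

The prime ideals in this class are well understood. By a theorem of Brion \cite{Br}, a multigraded prime is Cartwright-Sturmfels exactly when the coefficients of its multidegree are $0$ or $1$, and it is then normal and Cohen-Macaulay (see \cite{CDG4}, and \cite{HL} for applications to universal Gr\"obner bases). Larson \cite{La} has recently proved that multiplicity-free varieties are $F$-rational. For ideals that are not prime the multidegree is not enough. If $\deg x_i=\deg y_i=e_i$, the radical ideal $\langle x_2,x_3\rangle\cap\langle x_1,y_2\rangle$ has multidegree $t_2t_3+t_1t_2$, but $x_2^2$ is a minimal generator of its generic initial ideal. Two questions remain: how must the components be placed for their union to be Cartwright-Sturmfels, and how does their position govern the homological invariants?

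For squarefree monomial ideals the second question is answered by Hochster's formula \cite{Hoc}. Versions for rings associated to posets were developed by Yuzvinsky \cite{Yu}, by Brun, Bruns and R\"omer \cite{BBR}, and by \`Alvarez Montaner, Boix and Zarzuela \cite{ABZ}. The version in \cite{ABZ} applies to a poset of Cohen-Macaulay ideals lying in a distributive lattice. \`Alvarez Montaner \cite{AM} used it to decompose the local cohomology of binomial edge ideals, and his formula has become a basic tool in the study of their depth (see for instance \cite{RSK,Wi}). For an arbitrary Cartwright-Sturmfels ideal $I$, Conca and Varbaro \cite{CV} proved that $H^r_\fM(A/I)$ and $H^r_\fM(A/\gin(I))$ have the same Hilbert function, as predicted in \cite[Conjecture 1.14]{CDG4}. This does not describe the modules $H^r_\fM(A/I)$ or relate them to the components of $I$. The method of \cite{AM} does not extend either, since the components can meet along varieties that are not Cohen-Macaulay (see Example \ref{elliptic}).

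In this work we answer both questions, and we do so for the larger class of ideals all of whose initial ideals are squarefree. In characteristic zero the first answer is that \emph{every initial ideal of a radical ideal $I$ is squarefree if and only if the general fiber of every coordinate projection of $V(I)$ is connected or empty}, where fibers are taken over an algebraic closure of $\K$. The second answer is that, for any such graded ideal over any field,
\[
H^r_\fM(A/I)\cong\bigoplus_{q\in\cQ_I}H^{d_q}_\fM(A/I_q)^{\oplus M_{r,q}},
\qquad M_{r,q}=\dim_\K\widetilde H^{r-d_q-1}((q,1_{\cQ_I});\K).
\]
Here $\cQ_I$ is the poset of primes $I_q$ obtained from the minimal primes of $I$ by repeatedly taking sums and prime components, and $d_q=\dim A/I_q$. The isomorphism is one of graded vector spaces, and it comes from a filtration by submodules. No hypothesis on $\cQ_I$ is needed. The poset may contain primes with bad singularities, but we prove that their intervals are always acyclic.

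We begin in Section \ref{flag} by extending Brion's theorem to reducible subschemes of a flag variety. Theorem \ref{criterion} characterizes the subschemes that degenerate to a reduced union of Schubert varieties by the connectedness of their intersections with general Schubert varieties. We use the induction along $\bP^1$-bundles of \cite{Br}, with weak normality in the place of normality. In Section \ref{squarefree} we specialize to a product of lines and obtain the criteria for ideals (Theorem \ref{universal} and Corollary \ref{CScriterion}).

Section \ref{lc} contains the Hochster type formula, which is Theorem \ref{main}. It follows from a resolution of $A/I$ by normal Cohen-Macaulay domains (Theorem \ref{resolution}), analogous to the irreducible resolutions that Miller \cite{Mi} constructed in the monomial setting. We derive formulas for depth and regularity in Corollary \ref{depth}, a Reisner type criterion in Corollary \ref{CM}, and the Lyubeznik numbers in positive characteristic in Corollary \ref{lyubeznik}.

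In Section \ref{initial} we show that the resolution remains exact when every ideal in it is replaced by its initial ideal (Theorem \ref{main2}). Thus the strategy of \cite{AM} proves the conjecture of Conca, De Negri and Gorla in full. We end with the multigraded Hilbert series of the local cohomology modules in Theorem \ref{hilbert}.

\section{Cartwright-Sturmfels subschemes of flag varieties}\label{flag}

Throughout the paper the empty set is considered to be connected. Let $\bG$ be a split semisimple group over a field $\K$, with Borel subgroup $\bB$, and let $w_0$ be the longest element of its Weyl group. We write $\cF=\bG/\bB$, and $\Omega_w\subseteq\cF$ for the Schubert variety of dimension $\ell(w)$. The classes $[\Omega_w]$ form a basis of the Chow group of $\cF$ and the classes $[\cO_{\Omega_w}]$ form a basis of its Grothendieck group \cite{Dem}. Each simple reflection $s$ gives a locally trivial $\bP^1$-bundle $\pi_s:\cF\to\cF_s=\bG/\mathbf P_s$.

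For the applications to ideals it is enough to take $\bG=\mathrm{PGL}_2^n$. Then $\cF=(\bP^1)^n$, the map $\pi_s$ forgets one coordinate, and the translates of the Schubert varieties are the fibers of the coordinate projections.

Given a reduced closed subscheme $X\subseteq\cF$ and a word $\us=(s_1,\dots,s_k)$ in the simple reflections, possibly empty, we set
\[
X^s=\pi_s^{-1}(\pi_s(X)),\qquad X^{\us}=(\cdots(X^{s_1})\cdots)^{s_k},
\]
with the reduced structure. We will use the following standard facts.
\begin{itemize}
\item[(F1)] If $Z$ is integral and $Z^s\neq Z$, then $Z\to\pi_s(Z)$ is generically finite and $\dim Z^s=\dim Z+1$. For $Z=\Omega_w$ this happens exactly when $ws>w$, and then the map is birational and $\Omega_w^s=\Omega_{ws}$.
\item[(F2)] A nonempty open or closed subset of $\cF$ that is a union of fibers of $\pi_s$ for every $s$ is equal to $\cF$.
\item[(F3)] $R^i\pi_{s*}\cO_X=0$ for all $i>0$ and every closed subscheme $X$, because $\cO_X$ is a quotient of $\cO_\cF$ and the fibers are lines.
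\end{itemize}

\subsection{Multiplicity-free varieties}
An integral closed subscheme $Z\subseteq\cF$ is \emph{multiplicity-free} if $[Z]=\sum a_w[\Omega_w]$ with all $a_w\in\{0,1\}$. Such a $Z$ is geometrically integral. Indeed, the components of $Z_{\overline\K}$ have the same class, so there is only one, it has multiplicity one, and there are no embedded points. The following induction comes from \cite{Br}.

\begin{lemma}\label{mf}
An integral closed subscheme $Z\subseteq\cF$ is multiplicity-free if and only if, for every $s$ with $Z^s\neq Z$, the map $Z\to\pi_s(Z)$ is birational and $Z^s$ is multiplicity-free.
\end{lemma}

\begin{proof}
The class $\pi_s^*\pi_{s*}[Z]=\sum_{ws>w}a_w[\Omega_{ws}]$ is zero if $Z^s=Z$. Otherwise it is $e\,[Z^s]$, where $e$ is the degree of $Z\to\pi_s(Z)$. The result follows since every $w\neq w_0$ satisfies $ws>w$ for some $s$.
\end{proof}

Over an algebraically closed field, a \emph{degeneration} of a closed subscheme $X\subseteq\cF$ will be a subscheme $X_0$ in the closure of the $\bG$-orbit of $X$ in the Hilbert scheme. Equivalently, there is a flat family in $\cF$ over a smooth connected curve with one fiber equal to $X_0$ and whose other fibers are translates of $X$. This relation is transitive, and every $X$ has a $\bB$-stable degeneration by Borel's fixed point theorem.

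\begin{definition}
A nonempty closed subscheme $X\subseteq\cF$ is \emph{Cartwright-Sturmfels} if some degeneration of $X_{\overline\K}$ is a reduced union of Schubert varieties.
\end{definition}

For the rest of this section $\K$ is algebraically closed.

\begin{theorem}[{\cite[Theorem 1]{Br}}]\label{brion}
A multiplicity-free variety $Z\subseteq\cF$ is normal and Cohen-Macaulay. It degenerates flatly to the reduced union of the $\Omega_w$ with $a_w=1$, and this union is Cohen-Macaulay.
\end{theorem}

\begin{remark}\label{degCM}
Every degeneration $Z_0$ of such a $Z$ is Cohen-Macaulay. In fact, a $\bB$-stable degeneration of $Z_0$ has the class and the Hilbert polynomial of $Z$, so it contains the union in Theorem \ref{brion} and is equal to it. It remains to recall that the Cohen-Macaulay locus of the Hilbert scheme is open.
\end{remark}

\subsection{The connectedness criterion}
We consider two conditions on a nonempty reduced closed subscheme $X\subseteq\cF$.
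\begin{itemize}
\item[(C)] The irreducible components of $X$ are multiplicity-free, and $X\cap g\Omega_w$ is connected for all $w$ and general $g\in\bG$.
\item[(D)] $\pi_{s*}\cO_Y=\cO_{\pi_s(Y)}$ for every $s$ and every $Y$ of the form $X^{\us}$.
\end{itemize}
Condition (D) implies that $X$ meets each fiber of each $\pi_s$ in a connected set. Multiplicity-free varieties satisfy (D), by Lemma \ref{mf}, the normality in Theorem \ref{brion} and Zariski's main theorem. In particular the translates of Schubert varieties do.

\begin{lemma}\label{swap}
Let $X,Y\subseteq\cF$ be closed sets, each meeting every fiber of $\pi_s$ in a connected set. Then $X\cap Y^s$ is connected if and only if $X^s\cap Y$ is connected.
\end{lemma}

\begin{proof}
Both sets map onto $\pi_s(X)\cap\pi_s(Y)$ by closed maps with connected fibers.
\end{proof}

The first step is to pass from general to arbitrary translates.

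\begin{proposition}\label{special}
If $X$ satisfies {\rm (C)}, then $X\cap g\Omega_w$ is connected for all $w$ and all $g\in\bG$, and $X^s$ satisfies {\rm (C)} for all $s$.
\end{proposition}

\begin{proof}
For $a=g\bB\in\cF$ put $\Omega_w(a)=g\Omega_w$, so that $x\in\Omega_w(a)$ if and only if $a\in\Omega_{w^{-1}}(x)$. Call $a$ \emph{good} if $X\cap\Omega_w(a)$ is connected for all $w$. Let $U$ be the largest open set whose closed points are good. It is nonempty by (C).

Let $\ell$ be a fiber of $\pi_s$ that meets $U$. We claim that all its points are good. Fix $w$, let $v$ be the longer of $w$ and $sw$, and consider
\[
T=\{(a,x)\in\ell\times X\mid x\in\Omega_w(a)\}.
\]
Since $\mathbf P_s\Omega_w=\Omega_v$, the image of $T$ in $X$ is $X\cap\Omega_v(a)$ for any $a\in\ell$. Choosing $a\in U$ we see that it is connected. The fiber of $T$ over $x$ is $\ell\cap\Omega_{w^{-1}}(x)$, which is connected too. Hence $T$ is connected.

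Let $T\to T'\to\ell$ be the Stein factorization of the other projection. If $T'$ has at most one point, all the fibers of $T\to\ell$ are connected. Otherwise, as $T'$ is connected, all its components are curves that dominate $\ell$. There is just one point of $T'$ over each point of $\ell\cap U$, so $T'$ is irreducible and its function field is purely inseparable over that of $\ell$. Since $\ell$ is normal, $T'\to\ell$ is bijective, and again all the fibers of $T\to\ell$ are connected. This proves the claim.

The open set $\pi_s^{-1}(\pi_s(U))$ is therefore equal to $U$ for all $s$, and $U=\cF$ by (F2). Taking $w=s$ we find that $X$ meets every fiber of $\pi_s$ in a connected set. Now $X^s$ satisfies (C) by Lemma \ref{swap} with $Y=g\Omega_w$ and by Lemma \ref{mf}.
\end{proof}

\begin{proposition}\label{CD}
Conditions {\rm (C)} and {\rm (D)} are equivalent.
\end{proposition}

\begin{proof}
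Assume (D). If $(s_1,\dots,s_k)$ is a reduced word for $w$, then $g\Omega_w=\{g\bB\}^{(s_1,\dots,s_k)}$. Applying Lemma \ref{swap} $k$ times, $X\cap g\Omega_w$ is connected because $X^{(s_k,\dots,s_1)}\cap\{g\bB\}$ is. Let $Z$ be a component of $X$ with generic point $\eta$, and suppose $Z^s\neq Z$. Then $\eta$ is isolated in its fiber of $X\to\pi_s(X)$, so it is the only point of that fiber. Hence $Z^s$ is a component of $X^s$, and $Z\to\pi_s(Z)$ is birational by (D). Lemma \ref{mf} and induction on the codimension show that $Z$ is multiplicity-free.

For the converse, let us say that $\nu:Y'\to Y$ is a \emph{weak modification} of a reduced scheme $Y$ if $Y'$ is reduced and $\nu$ is finite, bijective on closed points and an isomorphism over a dense open set. Thus $Y$ is weakly normal when all its weak modifications are isomorphisms. By Proposition \ref{special} it suffices to prove the following statement: \emph{if $Y$ satisfies {\rm (C)}, then $Y$ is weakly normal and $\pi_{s*}\cO_Y=\cO_{\pi_s(Y)}$ for all $s$}. We use induction on the sum of the codimensions of the components of $Y$.

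Let $\nu:Y'\to Y$ be a weak modification, possibly the identity, and set $\cM=\nu_*\cO_{Y'}/\cO_Y$. Fix $s$ and write $\pi=\pi_s$ and $W=\pi(Y)$. We show that $\pi_*\cO_Y=\cO_W$, and that $T^s=T$ for every irreducible component $T$ of the support of $\cM$.

\emph{Case $Y^s=Y$.} Here $Y$ is a $\bP^1$-bundle over $W$, so $\pi_*\cO_Y=\cO_W$. The normalization of $Y$ is the pullback of the normalization $\widetilde W$ of $W$, so $\cM$ is a subsheaf of $\pi^*(\cO_{\widetilde W}/\cO_W)$. The associated points of this sheaf are generic points of fibers of $\pi$, and thus $T^s=T$.

\emph{Case $Y^s\neq Y$.} By induction $Y^s$ is weakly normal. So is $W$, since weak modifications can be pulled back along the bundle $Y^s\to W$. Let $Y'\to W'\to W$ be the Stein factorization of $\pi\nu$. The scheme $W'$ is reduced, and $W'\to W$ is finite and bijective by Proposition \ref{special}. Let $\xi$ be a generic point of $W$. The fiber $Y_\xi$ is a localization of $Y$, so it is reduced. If it is not the whole line, its points are generic points of components of $Y$. They are $\kappa(\xi)$-rational by Lemma \ref{mf}, and there is only one because the fibers of $Y\to W$ are connected. In either case $Y_\xi$ is normal, so $Y'_\xi=Y_\xi$, and its ring of global functions is $\kappa(\xi)$. Hence $W'\to W$ is a weak modification, and thus an isomorphism. The inclusions $\cO_W\subseteq\pi_*\cO_Y\subseteq\pi_*\nu_*\cO_{Y'}$ are then equalities, and $\pi_*\cM=0$ by (F3). If $T^s\neq T$, the map $T\to\pi(T)$ would be generically finite, and the subsheaf of sections of $\cM$ supported on $T$ would have a nonzero direct image. So $T^s=T$.

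If $\cM\neq0$, then (F2) gives $T=\cF$, which is impossible because $\nu$ is generically an isomorphism. Therefore $\nu$ is an isomorphism.
\end{proof}

\begin{lemma}\label{dimension}
If $X_0$ is a degeneration of a reduced subscheme $X$, then $X^{\us}$ and $(X_0)_{\rm red}^{\us}$ have the same dimension for every word $\us$.
\end{lemma}

\begin{proof}
Let $\cX\subseteq\cF\times T$ be a flat family over a curve $T$ giving the degeneration, and define the closed set $\cX^{\us}$ using the maps $\pi_s\times\mathrm{id}$. Its fibers are the sets $(\cX_t)^{\us}$. Its components dominate $T$ because those of $\cX$ do, so all the fibers have the same dimension.
\end{proof}

We can now extend Brion's theorem to subschemes that need not be irreducible or equidimensional.

\begin{theorem}\label{criterion}
Let $\K$ be algebraically closed and let $X\subseteq\cF$ be a nonempty closed subscheme. The following are equivalent:
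\begin{itemize}
\item[i)] $X$ is Cartwright-Sturmfels.
\item[ii)] $X$ is reduced, its irreducible components are multiplicity-free, and its intersection with a general translate of each Schubert variety is connected.
\item[iii)] $X$ is reduced and satisfies {\rm (D)}.
\end{itemize}
In this case every degeneration of $X$ is Cartwright-Sturmfels. In characteristic zero the condition on the components can be omitted from {\rm ii)}.
\end{theorem}

\begin{proof}
The equivalence of ii) and iii) is Proposition \ref{CD}. We observe next that a reduced union $Y$ of Schubert varieties satisfies them. For $g$ in the open set $\bB w_0\bB$, the intersection $Y\cap g\Omega_w$ is a translate of $Y\cap w_0\Omega_w$. This is a union of Richardson varieties, which are irreducible \cite{Ri} and all contain the point $w_0w\bB$.

\smallskip
i) $\Rightarrow$ iii). We show that $X$ satisfies iii) if some degeneration $X_0$ does. Reducedness is an open condition on the Hilbert scheme, so $X$ is reduced. Let $\cX\subseteq\cF\times T$ give the degeneration and put $\pi=\pi_s\times\mathrm{id}$. The sheaf $\pi_*\cO_\cX$ is torsion free, hence flat, over $T$. As in (F3) we have $R^1\pi_*\cO_\cX=0$, so its fiber at a closed point $t$ is $\pi_{s*}\cO_{\cX_t}$. The map $\cO_{\cF_s\times T}\to\pi_*\cO_\cX$ is surjective on the special fiber, and therefore surjective after shrinking $T$. It follows that $\pi_{s*}\cO_X=\cO_{\pi_s(X)}$ and that $X_0^s$ is a degeneration of $X^s$. Iterating gives (D).

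\smallskip
iii) $\Rightarrow$ i). Let $\partial_s=\pi_s^*R\pi_{s*}$ act on the Grothendieck group of $\cF$, and define $\rho_{\us}=\mathrm{rank}\circ\partial_{s_k}\circ\cdots\circ\partial_{s_1}$. If $Y$ satisfies (D), then $\rho_{\us}[\cO_Y]$ is $1$ when $Y^{\us}=\cF$ and $0$ otherwise. The functionals $\rho_{\us}$ separate classes. Indeed, given $\sum c_v[\cO_{\Omega_v}]\neq0$, take $w$ of maximal length with $c_w\neq0$ and a reduced word $\us$ for $w^{-1}w_0$. By (F1), the value of $\rho_{\us}$ on this class is $c_w$.

Let $X_0$ be any $\bB$-stable degeneration of $X$. Then $Y=(X_0)_{\rm red}$ is a union of Schubert varieties, so it satisfies (D). Lemma \ref{dimension} gives $\rho_{\us}[\cO_Y]=\rho_{\us}[\cO_X]$ for all $\us$, and so $[\cO_Y]=[\cO_X]$. Thus $Y$ and $X_0$ have the same Hilbert polynomial, and $X_0=Y$.

Since every $\bB$-stable degeneration of $X$ is reduced, every degeneration of $X$ is Cartwright-Sturmfels by transitivity.

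\smallskip
Finally, suppose that the characteristic is zero. Let $Z$ be a component of $X$ and let $\Omega_w$ have complementary dimension. By Kleiman's theorem \cite{Kl}, a general $g\Omega_w$ meets $Z$ transversally, in points that lie on no other component of $X$. These points are isolated in $X\cap g\Omega_w$, so there is at most one if this set is connected. The intersection numbers so obtained are the coefficients of $[Z]$.
\end{proof}

\section{Ideals whose initial ideals are squarefree}\label{squarefree}

From now on $\K$ is an arbitrary field and $A=\K[x_1,\dots,x_n]$. We call a proper ideal $I\subseteq A$ \emph{universally squarefree} if $\ini_<(I)$ is squarefree for every monomial order $<$. For $\sigma\subseteq[n]$ we write $x_\sigma$ for the set of variables indexed by $\sigma$, and $p_\sigma$ for the projection onto these coordinates. The geometric generic fiber of $p_\sigma$ on $V(I)=\Spec A/I$ is the spectrum of
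\[
R_\sigma=A/I\otimes_{\K[x_\sigma]}\overline{\K(x_\sigma)}.
\]

\begin{theorem}\label{universal}
For a proper ideal $I\subseteq A$ the following are equivalent:
\begin{itemize}
\item[i)] $I$ is universally squarefree.
\item[ii)] The $n!$ lexicographic initial ideals of $I$ are squarefree.
\item[iii)] $\Spec R_\sigma$ is reduced and connected for every $\sigma\subseteq[n]$.
\item[iv)] The scheme-theoretic closure $X$ of $V(I)$ in $(\bP^1)^n$ is Cartwright-Sturmfels.
\end{itemize}
In characteristic zero, the rings $R_\sigma$ are all reduced if and only if $I$ is radical.
\end{theorem}

\begin{proof}
It is clear that i) implies ii).

ii) $\Rightarrow$ iii). Take a lexicographic order in which the variables $x_\sigma$ are the smallest ones. A Gr\"obner basis of $I$ is then a Gr\"obner basis of its extension $J$ to $\overline{\K(x_\sigma)}[x_j\mid j\notin\sigma]$, so $\ini(J)$ is squarefree. Represent a nonzero element of $R_\sigma$ by a combination $f$ of standard monomials, and let $u$ be its leading monomial. Then $u^2$ is standard too. Hence $f^2\notin J$, and $f^2-f\notin J$ unless $u=1$. So $R_\sigma$ is reduced and has no nontrivial idempotents.

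iii) $\Rightarrow$ iv). We may assume that $\K$ is algebraically closed. The case $\sigma=\emptyset$ shows that $X$ is reduced. The scheme $\Spec R_\sigma$ is dense in the geometric generic fiber of $X\to(\bP^1)^\sigma$. That fiber is therefore connected, and so is the general closed fiber. Let $Z$ be a component of $X$. The nonzero coefficients of $[Z]$ are the degrees of the dominant projections $Z\to(\bP^1)^\sigma$ with $|\sigma|=\dim Z$. For such a $\sigma$, the finite algebra $\K(Z)\otimes_{\K(x_\sigma)}\overline{\K(x_\sigma)}$ is a direct factor of $R_\sigma$, so by iii) it has dimension one. Now Theorem \ref{criterion} applies.

iv) $\Rightarrow$ i). We may again assume that $\K$ is algebraically closed. There is an integer weight $\omega$ with $\ini_<(I)=\ini_\omega(I)$ \cite[Proposition 1.11]{St}. Let $X_0$ be the flat limit of $X$ under the corresponding one-parameter subgroup of the diagonal torus of $\mathrm{PGL}_2^n$. The chart $\bA^n$ is stable under the torus, and $X_0\cap\bA^n=V(\ini_<(I))$ as schemes. By Theorem \ref{criterion}, $X_0$ is reduced.

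The last assertion holds because $R_\sigma$ is obtained from $A/I$ by a localization followed by a separable field extension, and $A/I\subseteq R_\emptyset$.
\end{proof}

For toric ideals, condition i) is known to be equivalent to unimodularity \cite[Chapter 8]{St}. Theorem \ref{universal} also has a combinatorial precursor in the characterization of lopsided subsets of a cube by connectedness \cite{BCDK}.

We now divide the variables into $m$ blocks, of sizes $n_1,\dots,n_m$, and give degree $e_j\in\Z^m$ to those in the $j$-th block. The word \emph{graded} will refer to this grading, and the case $m=1$ is allowed. Whenever we speak of Cartwright-Sturmfels ideals we take $\K$ infinite. Then $\gin(I)=\ini(gI)$ for a general $g\in\prod_j\mathrm{GL}_{n_j}(\K)$, and $I$ is Cartwright-Sturmfels if $\gin(I)$ is radical. In that case every graded ideal with the Hilbert series of $I$ is radical \cite{CDG2}. Consequently
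\begin{equation}\label{CSuniv}
\begin{split}
I\text{ is Cartwright-Sturmfels}&\iff gI\text{ is universally squarefree for all }g\\
&\iff gI\text{ is universally squarefree for general }g.
\end{split}
\end{equation}

\begin{corollary}\label{CScriterion}
Let $\K$ be algebraically closed. A proper graded ideal $I\subseteq A$ is Cartwright-Sturmfels if and only if the scheme
\[
V(I)\cap(\Lambda_1\times\cdots\times\Lambda_m)
\]
is reduced and connected for general affine subspaces $\Lambda_j\subseteq\bA^{n_j}$ of any prescribed dimensions. In characteristic zero it is enough that $I$ be radical and that these intersections be connected.
\end{corollary}

\begin{proof}
Suppose that $\sigma$ contains $b_j$ indices from the $j$-th block. The map $(g,c)\mapsto g^{-1}p_\sigma^{-1}(c)$ is onto the irreducible variety of products of affine subspaces of codimensions $b_1,\dots,b_m$. Being reduced and being connected are constructible conditions on geometric fibers. So the general product cuts $V(I)$ in a reduced (respectively, connected) scheme if and only if, for general $g$, the geometric generic fiber of $p_\sigma$ on $gV(I)$ is reduced (respectively, connected). Apply Theorem \ref{universal} and \eqref{CSuniv}.
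\end{proof}

\begin{example}
Let $J_G$ be the binomial edge ideal of a graph $G$ on $[m]$. It is radical \cite{HHHKR}, and its zeros are the tuples $(v_1,\dots,v_m)$ of vectors in $\K^2$ with $v_i\wedge v_j=0$ for each edge $\{i,j\}$. Take general $\Lambda_j$ and let $S=\{j\mid\Lambda_j=\K^2\}$. Scaling joins every point of the intersection to the locus where $v_j=0$ for $j\in S$. The remaining vectors are nonzero, so this locus is a product with one factor for each connected component of $G\setminus S$. That factor consists of the lines through the origin that meet all the $\Lambda_j$ of the component, and it is a point or an open subset of $\bP^1$. The intersection is thus connected, and in characteristic zero we recover the theorem of \cite{CDG4} that $J_G$ is Cartwright-Sturmfels.
\end{example}

\section{Local cohomology modules of Cartwright-Sturmfels ideals}\label{lc}

Let $\Bbbk$ be the prime field of $\K$. By Theorem \ref{criterion}, (F3) and flat base change, a Cartwright-Sturmfels subscheme $Y\subseteq\cF$ has the following properties over any field. It is reduced, $Y^s$ is Cartwright-Sturmfels, $R\pi_{s*}\cO_Y=\cO_{\pi_s(Y)}$, and the geometric fibers of $Y\to\pi_s(Y)$ are connected. Multiplicity-free varieties are Cartwright-Sturmfels.

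\subsection{A complex associated to the poset of components}
We follow the idea of \cite[Definition 3.3]{AM}.

\begin{definition}
For a reduced closed subscheme $X\subseteq\cF$, let $\cQ_X=\{Z_q\}$ be the smallest set of integral subschemes that contains the components of $X$ and the components of the intersection of any two of its members. We order it by inclusion. Likewise, for a radical ideal $I\subseteq A$, let $\cQ_I=\{I_q\}$ be the smallest set of primes that contains the minimal primes of $I$ and those of the sum of any two of its members, ordered by reverse inclusion. For either poset $\cQ$ we put $(q,1_\cQ)=\{p\in\cQ\mid p\succ q\}$ and
\[
\mu_{i,q}=\dim_\K\widetilde H^{i-1}((q,1_\cQ);\K),
\]
where the cohomology is that of the order complex, and $\widetilde H^{-1}(\emptyset;\K)=\K$.
\end{definition}

These posets are finite, since a new member has larger codimension than the two members that produce it.

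\begin{definition}
A \emph{scalar complex} is a bounded complex $\cC$ of sheaves on $\cF$ with the following structure. Its terms are finite direct sums of sheaves $\cO_Y$, with $Y$ nonempty, closed and reduced. An entry $\cO_Y\to\cO_{Y'}$ of the differential is a $\Bbbk$-multiple of the restriction map if $Y'\subseteq Y$, and is zero otherwise. We denote by $\uC\subseteq\cC$ the subcomplex of locally constant $\Bbbk$-valued functions, in the Zariski topology.
\end{definition}

The stalk $\uC_x$ at a point $x$, not necessarily closed, is a complex of $\Bbbk$-vector spaces with one basis vector for each summand $\cO_Y$ such that $x\in Y$. Any operation on the subschemes $Y$ that preserves inclusions produces a new scalar complex with the same matrices. In this way we define $\cC^s$ and $\cC^{\us}$.

\begin{lemma}\label{minimal}
For every nonempty reduced closed subscheme $X\subseteq\cF$ there is a scalar complex
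\begin{equation}\label{sheafres}
\cC:\quad 0\to\cO_X\to\bigoplus_{q\in\cQ_X}\cO_{Z_q}^{\oplus\mu_{0,q}}\to\bigoplus_{q\in\cQ_X}\cO_{Z_q}^{\oplus\mu_{1,q}}\to\cdots,
\end{equation}
with $\cO_X$ in degree $-1$, such that $\uC$ is exact and the entries $\cO_{Z_q}\to\cO_{Z_q}$ between terms of nonnegative degree are zero.
\end{lemma}

\begin{proof}
Start with the complex that has $\cO_X$ in degree $-1$ and $\bigoplus_{q_0\prec\cdots\prec q_i}\cO_{Z_{q_0}}$ in degree $i\geq0$, with the simplicial coboundary. At $x\in X$ its complex of constants is the augmented cochain complex of the poset $\{q\mid x\in Z_q\}$. Any two elements of this finite poset have a common lower bound, so it has a least element, and the complex is exact.

For fixed $q$, the entries $\cO_{Z_q}\to\cO_{Z_q}$ in nonnegative degrees form a complex of $\Bbbk$-vector spaces. Up to sign and a shift by one, it is the augmented cochain complex of $(q,1_{\cQ_X})$. If one of these entries is nonzero, it is an isomorphism, and row and column operations split off a summand $\cO_{Z_q}\xrightarrow{\sim}\cO_{Z_q}$. The complement is again a scalar complex. The cohomology of $\uC$ and that of each diagonal complex are unchanged. When no such entry is left, the number of copies of $\cO_{Z_q}$ in degree $i$ is $\mu_{i,q}$.
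\end{proof}

Notice that the matrices in \eqref{sheafres} are constructed from the abstract poset and the field $\Bbbk$ alone.

\subsection{A resolution by Cohen-Macaulay domains}
In general \eqref{sheafres} is not exact, as three concurrent curves on a surface show. The next proposition is the key point of the paper. It says that for Cartwright-Sturmfels subschemes the first failure of exactness is always detected by constant functions.

\begin{proposition}\label{key}
Let $\cC$ be a scalar complex all of whose subschemes are Cartwright-Sturmfels. Assume that $\uC_x$ is exact for every point $x\in\cF$ of codimension less than $c$. Let $\eta$ be a point of codimension $c$, with closure $Z$.
\begin{itemize}
\item[i)] For each $i$, the map $H^i(\uC_\eta)\to H^i(\cC_\eta)$ is injective, and its image generates $H^i(\cC_\eta)$ as a module over $\cO_{\cF,\eta}$.
\item[ii)] If $\uC_\eta$ is not exact, then $Z$ is multiplicity-free, and some $\cC^{\us}$ is not exact at the generic point of $\cF$.
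\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $c$, for all complexes at once. If $c=0$, then $Z=\cF$ and $\cC_\eta=\uC_\eta\otimes_\Bbbk\kappa(\eta)$, so both statements hold. Let $c>0$. By i) in smaller codimension, $\cC$ is exact at all points of codimension less than $c$.

Let $s$ be any simple reflection with $Z^s\neq Z$. There is at least one by (F2). Write $\pi=\pi_s$, $\xi=\pi(\eta)$ and $\cO_\xi=\cO_{\cF_s,\xi}$. The generic point $\zeta$ of the line $\pi^{-1}(\xi)$ is the generic point of $Z^s$ and has codimension $c-1$. The closed points of this line have codimension $c$, and $\eta$ is one of them. Fix $i$ and, for each closed point $z$ of the line, put
\[
U_z=H^i(\uC_z),\qquad N_z=H^i(\cC_z).
\]
Put also
\[
U=H^i(\underline{\cC^s}_\zeta),\qquad N=H^i((\pi_*\cC)_\xi).
\]

\emph{Step 1: constant functions.} Let $x\in\cF$ be any point and let $\ell=\pi^{-1}(\pi(x))$. For each subscheme $Y$ occurring in $\cC$, the set $Y\cap\ell$ is empty, a single point or all of $\ell$. Hence the terms of $\uC|_\ell$ are flasque, and its complex of global sections is $\underline{\cC^s}_x$.

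If $x$ has codimension less than $c-1$, all the points of $\ell$ have codimension less than $c$. Then $\uC|_\ell$ is exact, and so is $\underline{\cC^s}_x$. The induction hypothesis therefore applies to $\cC^s$ at $\zeta$.

If $x=\zeta$, the complex $\uC|_\ell$ is exact outside finitely many closed points. Its cohomology sheaves are sums of skyscrapers, so restriction gives an isomorphism
\begin{equation}\label{U}
U\cong\bigoplus_zU_z.
\end{equation}
Since the sets $Y\cap\ell$ are geometrically connected, the same computation is valid on the line $\ell\otimes\overline{\kappa(\xi)}$. There each $U_z$ appears once for every point above $z$, and we get
\begin{equation}\label{sep}
\dim_\Bbbk U=\sum_z[\kappa(z):\kappa(\xi)]_{\rm sep}\,\dim_\Bbbk U_z.
\end{equation}

\emph{Step 2: regular functions.} We have $\pi_*\cC=R\pi_*\cC$ and $\cC^s=\pi^*\pi_*\cC$. On $\pi^{-1}(\Spec\cO_\xi)$ every point has codimension less than $c$, except the points $z$. So the cohomology sheaves of $\cC$ on this scheme have finite support, and the ring maps $\cO_{\pi(Y),\xi}\to\cO_{Y,z}$ induce an isomorphism of $\cO_\xi$-modules
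\begin{equation}\label{N}
N\cong\bigoplus_zN_z.
\end{equation}
These ring maps send $1$ to $1$. Hence \eqref{U} and \eqref{N} identify the natural map $U\to N$ with the direct sum of the maps $U_z\to N_z$.

By induction, $U$ injects into $H^i(\cC^s_\zeta)=N\otimes_{\cO_\xi}\cO_{\cF,\zeta}$ and generates it. By faithful flatness, $U$ injects into $N$ and generates it over $\cO_\xi$. Passing to a direct summand, we conclude that
\begin{equation}\label{gen}
U_\eta\to N_\eta\text{ is injective and its image generates }N_\eta\text{ over }\cO_\xi.
\end{equation}
This proves i).

\emph{Step 3: birationality.} Suppose that $\uC_\eta$ is not exact and choose $i$ with $U_\eta\neq0$. We claim that $\kappa(\eta)=\kappa(\xi)$. In characteristic zero this follows by comparing \eqref{U} and \eqref{sep}.

In characteristic $p>0$ the matrices of $\cC$ have entries in $\mathbb F_p$. The $p$-th power map thus induces a $p$-linear map $\Phi$ on $N_\eta$ that fixes $U_\eta$ pointwise. Let $\fM_\eta$ be the maximal ideal of $\cO_{\cF,\eta}$ and $\overline N=N_\eta/\fM_\eta N_\eta$. As $N_\eta$ has finite length, $\Phi$ is nilpotent on $\fM_\eta N_\eta$, so $U_\eta$ injects into $\overline N$. Vectors of $\overline N$ that are fixed by $\Phi$ and independent over $\mathbb F_p$ are independent over $\kappa(\eta)$. To see this, take a shortest relation with one coefficient equal to $1$, apply $\Phi$ and subtract: all the coefficients must lie in $\mathbb F_p$. Together with \eqref{gen} this yields
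\[
\dim_{\kappa(\eta)}\overline N\ \geq\ \dim_{\mathbb F_p}U_\eta\ \geq\ \dim_{\kappa(\xi)}\overline N=[\kappa(\eta):\kappa(\xi)]\,\dim_{\kappa(\eta)}\overline N,
\]
and the claim follows because $\overline N\neq0$.

So $Z\to\pi(Z)$ is birational. Moreover $U\neq0$ by \eqref{U}. By induction $Z^s$ is multiplicity-free, and some $(\cC^s)^{\us}$ is not exact at the generic point of $\cF$. All this holds for every $s$ with $Z^s\neq Z$, so $Z$ is multiplicity-free by Lemma \ref{mf}.
\end{proof}

\begin{corollary}\label{exact}
For a scalar complex $\cC$ whose subschemes are Cartwright-Sturmfels, the following are equivalent:
\begin{itemize}
\item[i)] $\uC$ is exact.
\item[ii)] $\cC$ is exact.
\item[iii)] Every $\cC^{\us}$ is exact at the generic point of $\cF$.
\end{itemize}
\end{corollary}

\begin{proof}
The first part of Proposition \ref{key} gives i) $\Rightarrow$ ii). The equality $\cC^s=\pi_s^*R\pi_{s*}\cC$ gives ii) $\Rightarrow$ iii). If i) fails, apply the second part of Proposition \ref{key} at a point of least codimension where $\uC$ is not exact to see that iii) fails.
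\end{proof}

\begin{theorem}\label{resolution}
If $X\subseteq\cF$ is Cartwright-Sturmfels, then \eqref{sheafres} is exact and every $Z_q$ that occurs in it is multiplicity-free. In particular, a universally squarefree ideal $I\subseteq A$ has a finite resolution
\begin{equation}\label{res}
0\to A/I\to\bigoplus_{q\in\cQ_I}(A/I_q)^{\oplus\mu_{0,q}}\to\bigoplus_{q\in\cQ_I}(A/I_q)^{\oplus\mu_{1,q}}\to\cdots
\end{equation}
in which the nonzero entries of the maps between the direct sums are $\Bbbk$-multiples of projections $A/I_q\to A/I_p$ with $I_q\subsetneq I_p$. Every prime $I_q$ that occurs is universally squarefree, and $A/I_q$ is normal and Cohen-Macaulay. If $I$ is a Cartwright-Sturmfels ideal, then so are these primes.
\end{theorem}

\begin{proof}
Let $\cC$ be the complex \eqref{sheafres}. Suppose that the $Z_q$ of codimension less than $c$ that occur in it are known to be multiplicity-free. The summands of nonnegative degree and codimension at least $c$ form a subcomplex $\cC'$, and $\cC''=\cC/\cC'$ is a scalar complex whose subschemes are Cartwright-Sturmfels. At points of codimension less than $c$ the complex $\underline{\cC''}$ agrees with $\uC$, so it is exact there.

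Let $Z_q$ occur in $\cC$ and have codimension $c$. At its generic point $\eta$, the complex $\underline{\cC'}_\eta$ is nonzero and has zero differential. Since $\uC_\eta$ is exact, $\underline{\cC''}_\eta$ is not, and $Z_q$ is multiplicity-free by Proposition \ref{key}. By induction on $c$ this holds for all the $Z_q$ that occur. Then $\cC$ is exact by Corollary \ref{exact}.

Now let $X$ be the closure of $V(I)$ in $(\bP^1)^n$, which is Cartwright-Sturmfels by Theorem \ref{universal}. The members of $\cQ_X$ that meet $\bA^n$ are the closures of the $V(I_q)$ with $q\in\cQ_I$. They form an upper set, so the numbers $\mu_{i,q}$ are the same in both posets. Restricting \eqref{sheafres} to $\bA^n$ gives \eqref{res}, and the properties of $I_q$ follow from Theorems \ref{brion} and \ref{universal}. For the last assertion use \eqref{CSuniv} and the equality $\cQ_{gI}=g\cQ_I$.
\end{proof}

\subsection{Local cohomology}
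Let $I$ be a graded universally squarefree ideal and let $\fM$ be the graded maximal ideal. The primes $I_q$ are graded and the maps in \eqref{res} have degree zero. Put $d_q=\dim A/I_q$, and let $C$ be the complex \eqref{res} without the term $A/I$. The differential raises the cohomological degree $i$ by one and lowers $d_q$ by at least one. So the summands with $i+d_q\leq r$ form a subcomplex $C_{\leq r}$. We call $L_r=C_{\leq r}/C_{\leq r-1}$ the \emph{$r$-th linear strand} of $C$.

\begin{theorem}\label{main}
Let $I\subseteq A$ be a graded ideal all of whose initial ideals are squarefree, for instance any Cartwright-Sturmfels ideal. Then $H^r_\fM(A/I)$ is isomorphic, as a graded $A$-module, to the hypercohomology $H^r_\fM(L_r)$. It has a finite filtration by graded submodules whose successive quotients are the modules $H^{d_q}_\fM(A/I_q)$, each appearing
\[
M_{r,q}=\dim_\K\widetilde H^{r-d_q-1}((q,1_{\cQ_I});\K)
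\]
times. In particular, as graded $\K$-vector spaces,
\[
H^r_\fM(A/I)\cong\bigoplus_{q\in\cQ_I}H^{d_q}_\fM(A/I_q)^{\oplus M_{r,q}}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{resolution} we have $H^r_\fM(A/I)=H^r_\fM(C)$, and a summand $A/I_q$ placed in degree $i$ has local cohomology only in degree $i+d_q$. Consequently the local cohomology of $C_{\leq r-1}$ lies in degrees less than $r$, and that of $C/C_{\leq r}$ lies in degrees greater than $r$. The long exact sequences give
\[
H^r_\fM(C)\cong H^r_\fM(C_{\leq r})\cong H^r_\fM(L_r).
\]
Filter $L_r$ by subcomplexes, adding one summand at a time and starting in the highest cohomological degree. All these complexes have local cohomology only in degree $r$, so $H^r_\fM$ turns this into a filtration of $H^r_\fM(L_r)$. The number of copies of $A/I_q$ in $L_r$ is $\mu_{r-d_q,q}=M_{r,q}$.
\end{proof}

For binomial edge ideals this gives the decomposition of \cite[Theorem 3.9]{AM}. It would not be enough to assume that one initial ideal is squarefree. Indeed, for a prime ideal the formula asserts that $A/I$ is Cohen-Macaulay, and there are primes with a squarefree lexicographic initial ideal for which this fails, by \cite[Example 3.6]{CDV} and \cite{CV}.

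\begin{example}\label{elliptic}
Let $\K$ be algebraically closed and let $E\subseteq\bP^3$ be an elliptic quartic curve. The bilinear forms that vanish on the diagonal copy of $E$ in $\bP^3\times\bP^3$ have a basis $f_1,\dots,f_8$ of irreducible forms. Add variables $z_1,\dots,z_8$, each in its own block, and set
\[
I=\langle z_iz_j\mid i<j\rangle+\langle z_1f_1,\dots,z_8f_8\rangle.
\]
By Buchberger's criterion these generators are a Gr\"obner basis for every order, also after a graded change of coordinates, so $I$ is Cartwright-Sturmfels. Its minimal primes are $P_0=\langle z_1,\dots,z_8\rangle$ and $P_i=\langle z_j\mid j\neq i\rangle+\langle f_i\rangle$ for $1\leq i\leq 8$.

One minimal prime of $P_0+\cdots+P_8$ defines the Rees algebra of the graded maximal ideal of the coordinate ring of $E$. This ring has $a$-invariant zero, so the Rees algebra is not Cohen-Macaulay \cite{GS}. Thus $\cQ_I$ does not satisfy the hypotheses of \cite{ABZ}. However, if $I_q$ is not one of the $P_i$ or $P_0+P_i$, the map $P\mapsto P+P_0$ retracts $(q,1_{\cQ_I})$ onto a poset with greatest element $P_0$. The interval is then contractible, and \eqref{res} becomes
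\[
0\to A/I\to\bigoplus_{i=0}^8A/P_i\to\bigoplus_{i=1}^8A/(P_0+P_i)\to0.
\]
All the summands lie in $L_8$, so $A/I$ is Cohen-Macaulay of dimension $8$.
\end{example}

In the next three corollaries $I$ is as in Theorem \ref{main}. The first two are read off from the nonvanishing of local cohomology.

\begin{corollary}\label{depth}
We have
\begin{align*}
\depth A/I&=\min\{\,i+d_q\mid\mu_{i,q}\neq0\,\},\\
\reg A/I&=\max\{\,i+\reg A/I_q\mid\mu_{i,q}\neq0\,\}.
\end{align*}
In particular, within this class of ideals the depth depends only on the Zariski topological space $\Spec A/I$ and on the characteristic of $\K$.
\end{corollary}

The term $\reg A/I_q$ is missing from the formula in \cite[Proposition 4.6]{AM}. It is already needed for the graph with one edge.

\begin{corollary}\label{CM}
Let $d=\dim A/I$. Then:
\begin{itemize}
\item[i)] $A/I$ is Cohen-Macaulay if and only if $\widetilde H^j((q,1_{\cQ_I});\K)=0$ for all $q\in\cQ_I$ and all $j<d-d_q-1$.
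\item[ii)] $A/I$ is Buchsbaum if and only if the same vanishing holds for all $q$ with $I_q\neq\fM$.
\end{itemize}
\end{corollary}

\begin{proof}
Only ii) needs a comment. The vanishing says that $H^r_\fM(A/I)$ has finite length for $r<d$. For an ideal with a squarefree initial ideal this is equivalent to the Buchsbaum property \cite[Corollary 2.11]{CV}.
\end{proof}

The linear strands also compute the Lyubeznik numbers $\lambda_{j,r}(A/I)$. Recall from \cite{Ly} that $H^j_\fM(H^{n-r}_I(A))\cong E^{\oplus\lambda_{j,r}}$, where now $E=H^n_\fM(A)$ is the injective hull of $\K$. The following extends, in positive characteristic, the formula of \`Alvarez Montaner and Vahidi \cite{AV} for monomial ideals.

\begin{corollary}\label{lyubeznik}
Suppose that $\K$ has characteristic $p>0$. Then $H^{n-r}_I(A)$ has a finite filtration whose quotients are the modules $H^{n-d_q}_{I_q}(A)$, each appearing $M_{r,q}$ times, and
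\[
\lambda_{j,r}(A/I)=\dim_\K H^{r-j}(L_r\otimes_AA/\fM).
\]
In particular the Lyubeznik numbers depend only on $p$, the poset $\cQ_I$ and the dimensions $d_q$.
\end{corollary}

\begin{proof}
The Frobenius map of $A$ is flat and fixes the entries of the matrices in \eqref{res}. So these matrices also resolve $A/I^{[p^e]}$ by the Cohen-Macaulay rings $A/I_q^{[p^e]}$. Let $L_r^{(e)}$ be the strands of this resolution. The argument of Theorem \ref{main} shows that $R\Hom_A(L_r^{(e)},A)$ has cohomology only in degree $n-r$. This cohomology is $\Ext_A^{n-r}(A/I^{[p^e]},A)$, and it is filtered by the modules $\Ext_A^{n-d_q}(A/I_q^{[p^e]},A)$. Everything is compatible with the surjections $L_r^{(e+1)}\to L_r^{(e)}$, so the direct limit gives the filtration.

Since $R\Gamma_\fM(A)=E[-n]$, we also get
\[
H^j_\fM\big(\Ext_A^{n-r}(A/I^{[p^e]},A)\big)\cong H^{j-r}\big(\Hom_A(L_r^{(e)},E)\big).
\]
For each $q$, the submodules $\Hom_A(A/I_q^{[p^e]},E)$ exhaust $E$. The limit of the complexes on the right is therefore $\Hom_\K(L_r\otimes_AA/\fM,E)$, and the formula follows.
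\end{proof}

\section{Local cohomology modules of initial ideals}\label{initial}

The poset of components of an initial ideal is usually quite different from $\cQ_I$. Nevertheless the resolution \eqref{res} survives the degeneration, because condition iii) of Corollary \ref{exact} only involves dimensions.

\begin{theorem}\label{main2}
Let $I\subseteq A$ be a graded universally squarefree ideal and fix a monomial order. The matrices in \eqref{res} define an exact sequence
\[
0\to A/\ini(I)\to\bigoplus_{q\in\cQ_I}(A/\ini(I_q))^{\oplus\mu_{0,q}}\to\bigoplus_{q\in\cQ_I}(A/\ini(I_q))^{\oplus\mu_{1,q}}\to\cdots,
\]
and all the rings $A/\ini(I_q)$ that occur are Cohen-Macaulay. Consequently, as graded $\K$-vector spaces,
\[
H^r_\fM(A/\ini(I))\cong\bigoplus_{q\in\cQ_I}H^{d_q}_\fM(A/\ini(I_q))^{\oplus M_{r,q}}.
\]
If $I$ is Cartwright-Sturmfels, the same statements hold with $\gin$ in place of $\ini$.
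\end{theorem}

\begin{proof}
Choose one integer weight that gives the initial ideals of $I$ and of all the $I_q$. Let $\cC$ be the complex \eqref{sheafres} of the closure of $V(I)$ in $(\bP^1)^n$. Replace each subscheme $Y$ in $\cC$ by its flat limit $Y_0$ under the corresponding one-parameter subgroup. This preserves inclusions, and $Y_0$ is Cartwright-Sturmfels by Theorem \ref{criterion}. We obtain a scalar complex $\cC_0$.

By Lemma \ref{dimension} we have $Y_0^{\us}=\cF$ if and only if $Y^{\us}=\cF$. So $\cC_0^{\us}$ and $\cC^{\us}$ have the same stalk at the generic point of $\cF$, and $\cC_0$ is exact by Theorem \ref{resolution} and Corollary \ref{exact}. The complement of $\bA^n$ is closed and stable under the torus, so it contains $Y_0$ whenever it contains $Y$. Hence the restriction of $\cC_0$ to $\bA^n$ is the sequence in the statement.

The rings $A/\ini(I_q)$ that occur are Cohen-Macaulay of dimension $d_q$ by Remark \ref{degCM}, and the proof of Theorem \ref{main} applies without change. For generic initial ideals, apply the result to $gI$, where $g$ is general for $I$ and for all the $I_q$.
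\end{proof}

The Hilbert series of a graded Cohen-Macaulay ring $R$ of dimension $d$ determines that of its local cohomology. By graded local duality,
\begin{equation}\label{dual}
HS(H^d_\fM(R);t_1,\dots,t_m)=(-1)^dHS(R;t_1,\dots,t_m),
\end{equation}
where the rational function on the right is expanded in $t_1^{-1},\dots,t_m^{-1}$. So the decompositions in Theorems \ref{main} and \ref{main2} match summand by summand. This gives a new proof of \cite[Conjecture 1.14]{CDG4}, which was first established in \cite{CV}.

\begin{corollary}
If $I$ is a Cartwright-Sturmfels ideal, then
\[
\dim_\K H^r_\fM(A/I)_a=\dim_\K H^r_\fM(A/\gin(I))_a
\]
for all $r\in\bN$ and $a\in\Z^m$.
\end{corollary}

It remains to make the summands explicit. For $J\subseteq[m]$, let $A_J$ be the polynomial ring on the blocks indexed by $J$, and set
\[
D_q=\Big\{b\in\bN^m\ \Big|\ \sum_{j\in J}b_j\leq\dim A_J/(I_q\cap A_J)\text{ for all }J\subseteq[m]\Big\}.
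\]

\begin{theorem}\label{hilbert}
Let $I\subseteq A$ be a Cartwright-Sturmfels ideal. Then
\[
HS(H^r_\fM(A/I);t_1,\dots,t_m)=\sum_{q\in\cQ_I}(-1)^{d_q}M_{r,q}\sum_{b\in D_q}\ \prod_{j:\,b_j>0}\frac{t_j}{(1-t_j)^{b_j}},
\]
where the right-hand side is expanded in $t_1^{-1},\dots,t_m^{-1}$.
\end{theorem}

\begin{proof}
Let $M_{r,q}\neq0$. The ideal $\gin(I_q)$ is radical, Borel-fixed and Cohen-Macaulay by Theorems \ref{resolution} and \ref{main2}. It is therefore an intersection of primes $P_b$ with $|b|=d_q$, where $P_b$ is generated by all the variables except the smallest $b_j$ of each block $j$. The vectors $b$ that appear are those for which the corresponding multidegree of the closure of $V(I_q)$ in $\prod_j\bP^{n_j}$ is positive. By \cite{CCLMZ}, the set $D_q$ is a discrete polymatroid and these vectors are its bases, that is, its maximal elements. Thus $\gin(I_q)=\bigcap_{b\in D_q}P_b$.

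To a monomial $u$ we attach the smallest $b$ such that $u\notin P_b$. Then $u\notin\gin(I_q)$ if and only if $b\in D_q$. The monomials with a given $b$ have generating function $\prod_{j:\,b_j>0}t_j/(1-t_j)^{b_j}$, so the inner sum in the statement is the Hilbert series of $A/I_q$. The result follows from \eqref{dual} and Theorem \ref{main}.
\end{proof}

\end{document}
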